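\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textsc{Lemma}}
\newtheorem{corollary}[theorem]{\textsc{Corollary}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Quantitative Unique Continuation for the Level Set Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if the arrival time of a noncollapsed mean curvature flow agrees to a large finite order $N$, at a critical point of height $T$, with that of a sphere or cylinder, then the two differ by at most $CT/N$ on the whole ball, or on a piece of the solid cylinder of length $c\sqrt{NT}$. The error $T/N$ and the length $\sqrt{NT}$ are both of optimal order.
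\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^{n+1}$ be a bounded domain that is convex or has smooth boundary with positive mean curvature $H$. Its \emph{arrival time} is the viscosity solution $t$ of
\begin{align}
|\nabla t|\operatorname{div}\left(\frac{\nabla t}{|\nabla t|}\right)=-1\ \text{ in }\Omega,\qquad t=0\ \text{ on }\partial\Omega. \label{lse}
\end{align}
We extend $t$ by zero. The level sets $M_\tau=\{t=\tau\}$, $\tau>0$, move by mean curvature and bound the regions $K_\tau=\{t\ge\tau\}$; we put $K_0=\overline\Omega$.\footnote{The existence and uniqueness theory is due to Chen--Giga--Goto \cite{CGG91} and Evans--Spruck \cite{ES91}.}

By Colding and Minicozzi \cite{CM16}, $t$ is twice differentiable in $\Omega$. It is smooth at the regular points, where $\nabla t\ne0$, and there $H=1/|\nabla t|$. At a critical point $x_0$ there are an integer $1\le k\le n$ and orthonormal coordinates $x-x_0=(\xi,z)\in\R^{n-k}\times\R^{k+1}$ in which the quadratic Taylor polynomial of $t$ is
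\begin{align*}
t_C(x)=T-\frac{|z|^2}{2k},\qquad T=t(x_0).
\end{align*}
This is the arrival time of a ball if $k=n$, and of a solid cylinder if $k<n$.\footnote{A convex domain has a single critical point, and $k=n$ there \cite{Hu84,GH86}.}

Strehlke \cite{St18} proved that $\Omega$ is a ball if $k=n$ and $t-t_C$ vanishes to infinite order at the maximum $x_0$. Our main result determines how much is forced by vanishing to a \emph{finite} order, at a critical point of any type. Recall that a smooth $\Omega$ is \emph{$\alpha$-noncollapsed} if each boundary point is touched from inside and from outside by balls of radius $\alpha/H$. Every smooth bounded domain with $H>0$ has this property for some $\alpha>0$.

\medskip
\begin{theorem}\label{main}
There are $c,C>0$ depending only on $n$, and $N_0$ depending only on $n$ and $\alpha$, with the following property. Let $\Omega$ be $\alpha$-noncollapsed, let $x_0$ be a critical point of $t$, and suppose that for some $N\ge N_0$
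\begin{align}
t(x)=t_C(x)+O\left(|x-x_0|^N\right)\quad\text{as }x\to x_0. \label{order}
\end{align}
Then
\begin{align}
|t-t_C|\le\frac{CT}{N}\,e^{-cNt_C/T}\qquad\text{on }\{t_C>0,\ |\xi|^2\le cNT\}. \label{est}
\end{align}
The same holds for every bounded convex domain, with $N_0$ depending only on $n$.
\end{theorem}

Nothing is assumed about the constant implicit in (\ref{order}), about the size of $\Omega$, or about earlier singularities of the flow.

\medskip
\begin{corollary}\label{cor}
(a) If $\Omega$ is convex and (\ref{order}) holds with $N\ge N_0(n)$, then
\[
B_{(1-C/N)R}(x_0)\subset\Omega\subset B_{(1+C/N)R}(x_0),\qquad R=(2nT)^{1/2},\quad C=C(n).
\]
(b) If $\Omega$ is $\alpha$-noncollapsed and (\ref{order}) holds at a critical point with $k<n$, then
\[
N\le C(n,\alpha)\,(\diam\Omega)^2/T.
\]
\end{corollary}

The dependence on $N$ cannot be improved in either statement, and hence not in the factor $T/N$ or the length $\sqrt{NT}$ in (\ref{est}).

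\medskip
\begin{theorem}\label{sharp}
There are $\alpha,c,C>0$ depending only on $n$ such that the following hold for all large $N$.

(a) There is a smooth, strictly convex, $\alpha$-noncollapsed domain satisfying (\ref{order}), with a boundary point at which $t_C-t\ge cT/N$.

(b) For each $1\le k<n$ there is an $\alpha$-noncollapsed domain satisfying (\ref{order}) at a critical point of type $k$, with $(\diam\Omega)^2\le CNT$.
\end{theorem}

\emph{Remarks.}

1. Letting $N\to\infty$ in (\ref{est}) with $k=n$ recovers Strehlke's theorem. If $\partial\Omega$ is smooth and only has $H\ge0$, one applies Theorem \ref{main} to $\{t>\eps\}$ for small $\eps$.

2. The earlier unique continuation theorems that we know assume vanishing to infinite order. The theorem of \cite{St18}, which followed Sesum's study of convergence rates \cite{Se08}, was extended to compact shrinkers by Martin-Hagemayer and Sesum (see \cite[\S1.1]{HZ25}), and to pairs of flows with a compact singularity by Daniels-Holgate and Hershkovits \cite{DH25}. Huang and Zhao \cite{HZ25} proved a cylindrical version for flows that are small graphs over the entire cylinder, and showed that it fails for local graphs. For $k=n-1$, Fang, Han and Wang \cite{FHW26} recently showed that a singular point is either isolated, with a finite order of degeneracy, or lies on an analytic arc of singular points. Corollary \ref{cor}(b) gives an effective bound on the order in (\ref{order}), for every $k<n$.

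3. We do not determine the best constants $c$ and $C$. Nor do we know whether $N_0$ can be taken independent of $\alpha$ for nonconvex domains.

\section{Proof of Theorem \ref{main}}

We work backward in time from the singularity, through a growing family of regions bounded by level sets of a Gaussian weight. If the flow is close to the cylinder on one such region, a weighted estimate shows that it is far closer a short distance inside. Curvature estimates and polynomial extrapolation then carry the closeness to the next region. This reaches times of order $T\log N/N$. The logarithm is removed at the end, using the sign of the mean curvature.\footnote{Gaussian weights of this kind are classical in parabolic unique continuation \cite{Po96,EF03}. The splitting of the Duhamel formula in (\ref{duhamel}) is the one used in \cite{St18}. The idea of alternating an extension step with an improvement step comes from \cite{CM15}.}

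Normalize $x_0=0$ and $T=1$, and write $m=n-k$, $\sigma=1-\tau$ and $s=-\log\sigma$. For convex domains, ``depending on $n$ and $\alpha$'' means depending on $n$. To a point $p=(\xi,\theta,\tau)\in\R^m\times S^k\times(0,1)$ we associate
\[
x_p=(\xi,\sqrt{2k\sigma}\,\theta),\qquad r=\min(\tau,\sigma)^{1/2},
\]
and the open segment $I_p$ with midpoint $x_p$, direction $(0,\theta)$ and half-length $\rho r$. The small constant $\rho$ is fixed in Lemma \ref{reg}. We call $p$ \emph{graphical} if $I_p$ meets $M_\tau$ in exactly one point, and $t$ has negative radial derivative there. We write that point as
\[
\left(\xi,\sqrt{2k(\sigma+w(p))}\,\theta\right).
\]
Thus $w(p)$ is the value of $t-t_C$ at this point. Since the graph moves strictly inward, $\partial_\tau w<1$.

Extend $w$ to be constant along radial rays, and let $\nu=(\nu_\xi,\nu_z)$ be the outer normal. The function $|z|^2/2k-\sigma-w$ vanishes along the flow, which gives
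\begin{align}
\partial_\tau w=\Delta_\xi w+|z|^{-2}\Delta_\theta w-\tfrac1k|\nu_\xi|^2-D^2w(\nu,\nu). \label{weq}
\end{align}
Given a center $\xi_0$, put $y=(\xi-\xi_0)/\sqrt\sigma$, and regard $u=w/\sigma$ as a function of $s$ and of a point of $\Gamma=\R^m\times S^k(\sqrt{2k})$. Then (\ref{weq}) becomes
\begin{align}
\partial_su=Lu+E,\qquad L=\Delta_\Gamma-\tfrac12y\cdot\nabla+1,\qquad E=\langle b,\nabla u\rangle+\tr(B\nabla^2u). \label{ueq}
\end{align}
Here $b$ and $B$ are smooth functions of $(u,\nabla u)$, with $|b|\le C|\nabla u|$ and $|B|\le C(|u|+|\nabla u|^2)$ when $|u|+|\nabla u|\le1/2$. We write $\|\cdot\|$ for the norm of $L^2(\Gamma,e^{-|y|^2/4})$. In this space $-L$ is self-adjoint, with discrete spectrum contained in $\frac1{2k}\mathbb Z$.

The first lemma supplies regularity backward in time. In the convex case it carries the additional assumption that $B_{\sqrt\sigma}(0)\subset K_\tau$.

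\medskip
\begin{lemma}\label{reg}
There are $\rho,\kappa>0$ and $C_{ij}$, depending on $n$ and $\alpha$, such that the following hold.

(a) Suppose $M_\tau$ has a regular point $x$ with $|x-x_p|\le\kappa r$, $|\nu(x)-(0,\theta)|\le\kappa$ and $H(x)\le2n/r$. Then all points $(\xi',\theta',\tau')$ with $|\xi'-\xi|+\sqrt\sigma|\theta'-\theta|\le\kappa r$ and $\tau-\kappa^2r^2\le\tau'\le\tau$ are graphical, and at these points
\begin{align}
|\partial_\tau^i\nabla^jw|\le C_{ij}\sqrt\sigma\,r^{1-2i-j}, \label{der}
\end{align}
where $\nabla$ is taken on the cylinder of radius $\sqrt{2k\sigma}$.

(b) For each $d\in(0,1)$ there is $\delta_0=\delta_0(n,\alpha,d)>0$ such that if $\tau\ge d$ and $|t-t_C|\le\delta\sigma$ on $B_{d\sqrt\sigma}(x_p)$, with $\delta\le\delta_0$, then $p$ is graphical, $|u(p)|\le\delta$, and (\ref{der}) holds at $p$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\alpha$.

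(a) Noncollapsing is preserved by the flow, also through singularities \cite{An12,HK17}. The curvature estimate of Haslhofer and Kleiner \cite[Theorem 1.8]{HK17} states that if $x\in M_\tau$, $H(x)\le1/r'$ and $r'^2\le\tau$, then the flow is smooth in $B_{cr'}(x)\times(\tau-c^2r'^2,\tau]$, with $|\nabla^jA|\le C_jr'^{-1-j}$ there. Take $r'=r/2n$. For $\kappa\ll\rho\ll1$, the sheet through $x$ crosses each segment $I_{p'}$ near its midpoint and almost perpendicularly. The interior and exterior balls at the crossing point have radius at least $cr$, so they contain the rest of $I_{p'}$. The curvature bounds then give (\ref{der}).

In the convex case, let $\tau-r^2/(64n)\le\tau'\le\tau$. Then $K_{\tau'}\supset B_{\sqrt\sigma/2}(0)$. If $x'\in K_{\tau'}$, it follows that $K_{\tau'}\supset B_{\sqrt\sigma/4}(x'/2)$, so $x'/2\in K_\tau$ by comparison with spheres. Hence $\langle x',\nu(x)\rangle\le2|x|\le C\sqrt\sigma$. The upper part of $M_{\tau'}$ is therefore a graph of bounded slope over the disc of radius $\sqrt\sigma/4$ in $\nu(x)^\perp$. The interior estimates of \cite{EH91} give the same curvature bounds as before, and a ray from the origin meets $M_{\tau'}$ only once.

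(b) Choose $\delta_0\ll d'\ll\kappa^2d$. Apply the mean value theorem to $t$ on the radial segment between depths $d'\sqrt\sigma$ and $2d'\sqrt\sigma$ below $x_p$. This gives a point $x$ with $|\nabla t(x)|\ge\sqrt{\sigma/k}$ and $\tau<t(x)\le\tau+Cd'\sigma$. Near $x$, the region $K_{t(x)}$ is within $C\delta\sqrt\sigma$ of a solid cylinder. It has an exterior ball of radius $c\sqrt\sigma$ at $x$, so $|\nu(x)-(0,\theta)|\le\kappa$ if $\delta_0$ is small. Now apply (a) at $(\xi,\theta,t(x))$. Since $t-\tau$ changes sign on $I_p$ within $C\delta\sqrt\sigma$ of $x_p$, we also get $|w(p)|\le\delta\sigma$.
\end{proof}

The second lemma carries closeness forward in time, through the singular time.

\medskip
\begin{lemma}\label{fwd}
Let $0\le\tau_0<1$, $\sigma_0=1-\tau_0$, $\ell\ge\ell_0(n,\alpha)$ and $\delta=e^{-\ell^2}$. Suppose that over $|\xi-\xi_0|\le\ell\sqrt{\sigma_0}$ we have $t>\tau_0$ where $|z|^2\le2k\sigma_0(1-\delta)$, and that $K_{\tau_0}$ has no point there with $|z|^2=2k\sigma_0(1+\delta)$. Then, with $c=c(n)>0$,
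\[
|t-t_C|\le\sigma_0e^{-c\ell^2}\qquad\text{on }K_{\tau_0}\cap\{|\xi-\xi_0|\le\tfrac14\ell\sqrt{\sigma_0},\ |z|^2\le2k\sigma_0(1+\delta)\}.
\]
The hypothesis holds if $\tau_0\ge1/2$ and all points at time $\tau_0$ with $|y|\le2\ell$ are graphical with $|u|<\delta$.
\end{lemma}

\begin{proof}
We use the standard barrier principle. Suppose $f(x,\tau)$ is smooth and the restriction of $f(x,t(x))$ to $\{t\le\tau_1\}$ has a local maximum at $x_1\in M_{\tau_1}$, $\tau_1>0$. Then at $(x_1,\tau_1)$
\begin{align}
\partial_\tau f\ge\tr_PD^2f\quad\text{for some $n$-plane $P$ orthogonal to $\nabla f$}. \label{barrier}
\end{align}
At a regular point this is the usual maximum principle. At a critical point, the vectors $e$ with $D^2t(e,e)<0$ are dense, and $x_1\pm\eps e\in\{t<\tau_1\}$ for small $\eps$. Hence $\nabla f=0$ and $D^2f+(\partial_\tau f)D^2t\le0$. Any $P$ containing the kernel of $D^2t$ has $\tr_PD^2t=-1$, which proves (\ref{barrier}). Note also that $\tr_PD^2|z|^2=2k+2|\nu_\xi|^2$ if $P=\nu^\perp$.

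Rescale and translate, so that $\sigma_0=1$, $\xi_0=0$, and time starts at $0$. For $0\le\tau\le2$ put
\[
\psi=10k\,e^{-a\ell+(m+1)a^2\tau}\cosh(a|\xi|),\qquad a=\frac{\ell}{8(m+1)}.
\]
Then $|\nabla\psi|\le a\psi$, and $\partial_\tau\psi-\tr_PD^2\psi\ge a^2\psi$ for every $P$. Moreover $\psi\ge10k\delta$ everywhere, $\psi\ge5k$ for $|\xi|\ge\ell$, and $\psi\le\eta^3:=10ke^{-a\ell/2}$ for $|\xi|\le\ell/4$.

Let $Z=\{|\xi|\le\ell,\ |z|^2\le2k(1+\delta)\}$ and $f=|z|^2-2k\sigma-\psi$. The function $f$ is negative on $K_\tau\cap Z$ initially, and on $K_\tau\cap\partial Z$ for all $\tau\le2$. A first zero would lie on $M_\tau$, since $f$ has no local maximum in space. This contradicts (\ref{barrier}), because $\partial_\tau f-\tr_PD^2f\le-a^2\psi$. Taking $\tau=\min(t(x),2)$ gives $t\le t_C+\eta^3$ on the set in the statement.

For $\tau<1$ let $\tilde\psi=\psi/\sigma^2$ and $g=2k\sigma-|z|^2-\tilde\psi$. The compact sets $\{g\ge0\}$ shrink with time, and initially lie in $\{t>0\}$. Suppose that one of them meets $\{t\le\tau\}$, and consider the first such time. Since $t$ has no local minimum in $\Omega$, we obtain a local maximum, equal to $0$, to which (\ref{barrier}) applies. But
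\[
\partial_\tau g-\tr_PD^2g\le2|\nu_\xi|^2-(a^2+2/\sigma)\tilde\psi.
\]
This is negative if $\tilde\psi\ge\sigma$. If $\tilde\psi<\sigma$, then $|z|^2>\sigma$ and $\nu$ is parallel to $\nabla g$, so $2|\nu_\xi|^2\le a^2\tilde\psi^2/2\sigma\le a^2\tilde\psi/2$, and it is again negative. Thus $t>\tau$ on $\{g\ge0\}$. Taking $\sigma=|z|^2/2k+\eta$ gives $t\ge t_C-\eta$ on the set in the statement; when this $\sigma$ exceeds $1$, the bound is trivial.

For the last assertion, the two shells $|z|^2=2k(1\pm\delta)$ lie on the correct sides of $M_{\tau_0}$ over $|\xi|\le2\ell$. We only have to exclude a point $(\xi_1,z_1)$ inside the inner shell with $|\xi_1|\le\ell$ and $t\le\tau_0$. If there is one, maximize $f=|z|^2-|\xi-\xi_1|^2/2n$ over the part of $\{t\le\tau_0\}$ with $|\xi|\le2\ell$ and $|z|^2\le2k(1-\delta)$. The maximum is nonnegative, so it is not attained at the ends, and it is not attained on the shell. It is therefore a local maximum at a point of $M_{\tau_0}$. Since $\tr_PD^2f\ge2k-m/n>0$, this contradicts (\ref{barrier}).
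\end{proof}

The main step is the following propagation theorem, which we prove at the end of the section.

\medskip
\begin{theorem}\label{prop}
There are $C=C(n)$, and $\lambda_0,\eps>0$ depending on $n$ and $\alpha$, with the following property. Let $\lambda\ge\lambda_0$, $S\ge4$ and $\xi_0\in\R^m$, and suppose that
\begin{align}
|t-t_C|\le e^{-2\lambda S}\qquad\text{on }\{|\xi-\xi_0|^2\le9\lambda Se^{-S},\ |z|^2\le8ke^{-S}\}. \label{hyp}
\end{align}
Put $\phi=\lambda s-|y|^2/8$. Then every point with $\phi\ge4$ and $s\le S$ is graphical, and satisfies
\[
|u|\le C(\lambda(1+s))^{n/2}e^{-\phi}.
\]
If also $s<\lambda^{-1+\eps}$, then $|\nabla^ju|\le C\lambda^{j/2-9/10}$ for $0\le j\le3$.
\end{theorem}

The factor $\lambda^{n/2}$ makes the first bound useless until $\tau$ is of order $\log\lambda/\lambda$. The next lemma removes it.

\medskip
\begin{lemma}\label{layer}
Suppose the conclusion of Theorem \ref{prop} holds with $S=4$ for every center with $|\xi_0|\le\ell+1$. If $\lambda$ is large in terms of $n$ and $\alpha$, then
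\[
|w|\le C\lambda^{-1}e^{-c\lambda\tau}\qquad\text{for }|\xi|\le\ell,\quad5/\lambda\le\tau\le1-e^{-4},
\]
where $c,C>0$ depend only on $n$.
\end{lemma}

\begin{proof}
We use the conclusion at $y=0$ for each center. Let $h_1=(n+4)\log\lambda$. For $\tau\ge h_1/\lambda$ it gives $|w|\le C\lambda^{-2}e^{-\lambda\tau/2}$, so only earlier times remain.

Fix $(\xi,\theta)$ with $|\xi|\le\ell$, and take normal coordinates on $\Gamma$ at that point. Put
\[
W(X,h)=\lambda\,w(\lambda^{-1/2}X,h/\lambda)\qquad\text{for }|X|\le\lambda^{1/20},\quad4\le h\le h_1.
\]
Then $W$ and its first two spatial derivatives are $O(\lambda^{1/10})$, and $W(\cdot,h_1)=O(\lambda^{-1})$. The term $E$ is $O(\lambda^{-7/10})$. Replacing $\sigma$ by $1$ and the metric by the Euclidean metric in the equation costs $O(\lambda^{-4/5})$. Together with $\partial_\tau w<1$, this gives
\begin{align}
\partial_hW-\Delta W=O(\lambda^{-1/2}),\qquad\Delta W\le2. \label{flat}
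\end{align}
Multiply $W$ by a cutoff equal to $1$ on $|X|\le\lambda^{1/20}/2$, and keep the name $W$. Outside that ball, $\Delta W$ and $\partial_hW-\Delta W$ are $O(\lambda^{1/10})$. This contributes negligibly against the rapidly decaying test functions below.

Let $\omega^2=1/(8(n+4))$, so that $e^{\omega^2h_1}=\lambda^{1/8}$. Let $\psi$ be a Schwartz function with Fourier support in $B_\omega$. For $4\le h\le h_1$, each Schwartz seminorm of $e^{-(h-4)\Delta}\psi$ is at most $C\lambda^{1/5}$ times a seminorm of $\psi$. Testing (\ref{flat}) against this solution of the backward heat equation gives
\begin{align}
\left|\int\psi(X-X_0)W(X,4)\,dX\right|\le C\lambda^{-1/4}\|\psi\|_*\qquad\text{for }|X_0|\le\lambda^{1/20}/4, \label{low}
\end{align}
where $\|\cdot\|_*$ is a fixed seminorm.

Choose such a $\psi$ with $\psi\ge0$ everywhere and $\psi\ge1$ on $B_1$. Applying (\ref{low}) to $\Delta\psi$ shows that $\int\psi(X-X_0)(2-\Delta W(X,4))\,dX\le C$. By the sign condition in (\ref{flat}),
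\begin{align}
\int_{B_1(X_0)}|\Delta W(X,4)|\,dX\le C. \label{mass}
\end{align}

Now let $5\le h\le h_1$. Using a cutoff in frequency that equals $1$ on $B_{\omega/2}$ and is supported in $B_\omega$, write the heat kernel at time $h-4$ as $\psi_h+\Delta\Psi_h$. Here $\psi_h$ has Fourier support in $B_\omega$, $\|\psi_h\|_*\le Ch^C$, and $|\Psi_h(X)|\le C_je^{-ch}(1+|X|)^{-j}$ for every $j$. Duhamel's formula, (\ref{low}) and (\ref{mass}) give
\[
|W(0,h)|\le\left|\int\psi_hW(\cdot,4)\right|+\left|\int\Psi_h\,\Delta W(\cdot,4)\right|+C\lambda^{-1/2}h\le C\lambda^{-1/5}+Ce^{-ch}.
\]
Since $h\le h_1$, the right side is at most $Ce^{-c'h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda=N/5$ and $\xi_0=0$. On the set in (\ref{hyp}) we have $|x|^2\le C\lambda Se^{-S}$. Since $N/2>2\lambda$, assumption (\ref{order}) implies (\ref{hyp}) for all sufficiently large $S$. By Theorem \ref{prop}, $|u|<e^{-\lambda/4}$ for $s=1$ and $|y|^2\le\lambda$. Lemma \ref{fwd}, with $\ell=\sqrt\lambda/2$, then gives $c_1=c_1(n)>0$ such that
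\begin{align}
|t-t_C|\le e^{-c_1N}\qquad\text{on }\{|\xi|^2\le c_1N,\ |z|^2\le k/e\}. \label{core}
\end{align}

Now take $\lambda=c_1N/8$ and $S=4$. By (\ref{core}), the hypothesis (\ref{hyp}) holds for every center with $|\xi_0|^2\le c_1N/4$. So Lemma \ref{layer} applies with $\ell^2=c_1N/9$.

Fix $\theta$ and $|\xi|\le\ell$, and consider the corresponding radial ray. As $\tau$ runs from $5/\lambda$ to $1-e^{-4}$, the graph sweeps out an interval of this ray. Its outer end has $|t_C|\le C/\lambda$, and its inner end lies in the set in (\ref{core}). On this interval $t-t_C=w$, so (\ref{est}) follows from Lemma \ref{layer}. Closer to the axis it follows from (\ref{core}). The remaining points of the ray with $t_C>0$ lie within $C/\lambda$ of the graph at time $5/\lambda$, and outside it. They belong to $I_p$ for $p=(\xi,\theta,5/\lambda)$, whose half-length is $\rho\sqrt{5/\lambda}$. Hence $0\le t<5/\lambda$ and $0<t_C\le C/\lambda$ there, and (\ref{est}) holds again.
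\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) By (\ref{est}), $\Omega$ contains $B_{R'}(0)$ with $R'=(1-C/N)R$, and $t\le C/N$ on $\partial B_R(0)$. Suppose $\Omega$ contains a point $x$ with $|x|=(1+C'/N)R$. By convexity it contains $B_{R'/2}(x/2)$. Comparison with the arrival time of this ball gives $t(Rx/|x|)\ge c(C'-C)/N$, which is impossible if $C'$ is a large dimensional constant.

(b) If $N$ is large in terms of $n$ and $\alpha$, then (\ref{est}) gives $t(\xi,0)>0$ for $|\xi|^2\le cNT$, so $(\diam\Omega)^2\ge4cNT$. For smaller $N$, use $T\le(\diam\Omega)^2/2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prop}]
Throughout, $\lambda$ is large in terms of $n$ and $\alpha$, independently of $S$. Let $J=n+3$ and $s_*=\lambda^{-1+\eps}$, where $\eps\le1/20$ is chosen in Step 1. For an integer $a$ put
\[
D_a=\{\phi\ge a,\ s\le S+1\},\qquad\Lambda=\lambda(1+s)-a,\qquad|u|_j=\sum_{i\le j}\Lambda^{-i/2}|\nabla^iu|.
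\]
Note that $\Lambda=\lambda+|y|^2/8+(\phi-a)$. Call $a\ge4$ \emph{admissible} if every point of $D_a$ with $s\ge s_*$ is graphical and satisfies $|u|_3\le\Lambda^{-J}$. The hypothesis of Lemma \ref{reg}(a) holds at all these points.\footnote{In the convex case there is no variable $y$, so whole time slices are graphical. The extra assumption $B_{\sqrt\sigma}(0)\subset K_\tau$ then holds for $s\ge S$ by (\ref{hyp}), at admissible times by convexity, and for $s<s_*$ because the $K_\tau$ are nested.}

By (\ref{hyp}) and Lemma \ref{reg}(b), the points with $S\le s\le S+1$ and $|y|\le\sqrt{8\lambda s}+1$ are graphical. There $u$ has bounded derivatives of every order, and
\begin{align}
|u|\le e^{S+1-2\lambda S}. \label{late}
\end{align}
By interpolation, the condition for admissibility holds on $S\le s\le S+1$ for every $a$. In particular $\lceil\lambda S\rceil$ is admissible. We now fix an admissible $a$. Steps 1 and 2 prove estimates on $D_a$ which, for $a=4$, are the conclusions of the theorem. Step 3 shows that $a-1$ is admissible if $a\ge5$.

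\emph{Step 1: the points of $D_a$ with $s<s_*$ are graphical, and $|u|_3\le\lambda^{-9/10}$ there.}

Constants in this step may depend on $\alpha$. Such a point $(\xi,\theta,\tau)$ has $\tau\ge1/\lambda$ and $|y|^2\le8\lambda^\eps$. Let $\tau_*=1-e^{-s_*}$. At fixed $\xi$ we have $d\phi/ds=\lambda-|y|^2/8$, so $(\xi,\theta,\tau')\in D_a$ for $\tau_*\le\tau'\le2\tau_*$. We keep $(\xi,\theta)$ fixed and move backward in time.

The function $\sigma+w$ solves an autonomous parabolic equation, so $V=1-\partial_\tau w$ is a positive solution of its linearization. Suppose Lemma \ref{reg}(a) applies at time $\tau'$. By (\ref{der}), the linearized equation is uniformly parabolic on the resulting cylinder, and its coefficients have bounded derivatives after rescaling by $r=\sqrt{\tau'}$. With $\gamma=1-\kappa^2/4$, the parabolic Harnack inequality and interior estimates give
\begin{align}
|\nabla^jV(\xi,\theta,\gamma\tau')|\le C\tau'^{-j/2}\,V(\xi,\theta,\tau'),\qquad0\le j\le3. \label{harnack}
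\end{align}

Suppose that Lemma \ref{reg}(a) applies for all $\tau'\in[\tau_1,2\tau_*]$, where $1/\lambda\le\tau_1\le\tau_*$. We have $V\le2$ on $[\tau_*,2\tau_*]$. Iterating (\ref{harnack}) gives a constant $C_2=C_2(n,\alpha)$ such that on $[\gamma\tau_1,\tau_*]$
\[
|\nabla^jV|\le C\tau'^{-j/2}(\tau_*/\tau')^{C_2}\le C\lambda^{j/2+C_2\eps}.
\]
Choose $\eps=1/(20(C_2+1))$. Integrating from $\tau_*$ gives $|\nabla^jw|\le C\lambda^{j/2-19/20}$ on this interval, and also $H\le CV\le C\lambda^{1/20}$. Since $c\lambda^{-1/2}\le r\le\lambda^{-1/2+\eps/2}$, the hypothesis of Lemma \ref{reg}(a) holds on $[\gamma\tau_1,\tau_*]$. By induction it holds, with these bounds, down to time $1/\lambda$.

\emph{Step 2: with $C=C(n)$,}
\begin{align}
|u|\le C\Lambda^{n/2}e^{a-\phi}\qquad\text{on }D_a. \label{gain}
\end{align}

Put $\beta=\Lambda^{1-J}$ for $s\ge s_*$, and $\beta=2\lambda^{1/10}$ for $s<s_*$. On $D_a$ we have $\Lambda|u|_3\le\beta$, and hence $|E|\le C(\beta+\beta^2)|u|_2$. Integrating over $s\ge a/\lambda$,
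\begin{align}
\int(\beta+\beta^2)\,ds\le C\lambda^{-1/2},\qquad\int\beta\Lambda^{m/4}\,ds\le C\lambda^{m/4}. \label{beta}
\end{align}
Let $D_a(s)$ be the time slice of $D_a$. Its volume is at most $C\Lambda^{m/2}$. Using the unweighted measure on $\Gamma$, define
\[
Y=\sup_s\|e^{\phi-a}u\|_{L^2(D_a(s))}<\infty.
\]

For $p\in D_{a+2}$, let $U_p$ be the backward parabolic cylinder at $p$ with radius $\Lambda^{-1/2}$ and duration $\Lambda^{-1}$, in the variables $(y,\theta,s)$. Since $\lambda\le\Lambda$ and $|y|^2\le8\Lambda$, we have $|\phi-\phi(p)|\le2$ on $U_p$. In particular $U_p\subset D_a$. Read (\ref{ueq}) as a linear equation for $u$, and rescale $U_p$ to unit size. By the bound on $|u|_3$, the equation is uniformly parabolic with uniformly Lipschitz coefficients. Interior estimates bound $|u|_2(p)^2$ by $C$ times the mean of $u^2$ over $U_p$. Consequently
\begin{align}
\|e^{\phi-a}|u|_2\|_{L^2(D_{a+2}(s))}\le CY,\qquad e^{\phi-a}|u|\le C\Lambda^{n/4}Y\ \text{ on }D_{a+2}. \label{local}
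\end{align}

Every smooth compactly supported function $v$ on $\Gamma\times\R$ satisfies
\begin{align}
\sup_se^{\lambda s}\|v(s)\|\le\int e^{\lambda s}\|(\partial_s-L)v\|\,ds. \label{duhamel}
\end{align}
To see this, apply Duhamel's formula forward from $-\infty$ to the modes on which $-L\ge\lambda$, and backward from $+\infty$ to the others. Note that $e^{\lambda s}\|v\|=\|e^\phi v\|_{L^2(\Gamma)}$.

Take $v=\chi(\phi-a)\zeta(s)u$, where $\chi$ rises from $0$ to $1$ on $[2,3]$ and $\zeta$ falls from $1$ to $0$ on $[S,S+1]$. Multiply (\ref{duhamel}) by $e^{-a}$. Three kinds of terms appear on the right.
\begin{itemize}
\item The term $\chi\zeta E$ contributes at most $C\lambda^{-1/2}Y$, by (\ref{beta}) and (\ref{local}).
\item The terms with derivatives of $\chi$ are supported where $\phi-a\le3$, and are bounded by $C\Lambda|u|_1\le C\beta$. They contribute at most $C\lambda^{m/4}$, by (\ref{beta}).
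\item The term with $\zeta'$ contributes at most $1$, since (\ref{late}) gives $e^\phi|u|\le e^{-\lambda S/2}$ on its support.
\end{itemize}
The last two estimates apply equally to $u-v$, and give $\|e^{\phi-a}(u-v)\|_{L^2(D_a(s))}\le C\lambda^{m/4}$. Therefore $Y\le C\lambda^{-1/2}Y+C\lambda^{m/4}$, so $Y\le C\lambda^{m/4}$. Now (\ref{gain}) follows from (\ref{local}) on $D_{a+2}$. On the rest of $D_a$ it is trivial.

\emph{Step 3: if $a\ge5$, then $a-1$ is admissible.}

Constants may again depend on $\alpha$. We claim that every $q\in D_{a-3}$ with $s_*\le s\le S$ is graphical, satisfies (\ref{der}), and has
\begin{align}
|u(q)|\le\Lambda^{-2J-2}. \label{extrap}
\end{align}
Let $h=\Lambda^{\eps/4}$. If $\phi(q)\ge a+h$, the claim follows from (\ref{gain}). Otherwise $\Lambda\le2(\lambda+|y|^2/8)$, and we define a segment $q_\mu$, $0\le\mu\le1$, starting at $q$, as follows.

If $|y|^2\le4\lambda$, keep $(\xi,\theta)$ fixed and increase $\tau$ by $4\mu h\sigma/\lambda$. Along this segment $d\phi/ds\ge\lambda/3$. Since $r^2\ge s_*\sigma$ and $\Lambda\le3\lambda$, its duration is at most $C\Lambda^{-\eps/2}r^2$.

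If $|y|^2>4\lambda$, keep $(\theta,\tau)$ fixed and replace $y$ by $(1-5\mu h/|y|^2)y$. In this case $s\ge1/2$, so $r^2\ge\sigma/2$, and also $|y|^2\ge\Lambda$. The length of the segment in the variable $\xi$ is therefore at most $C\Lambda^{-\eps/2}r$.

In both cases $\phi(q_\mu)\ge a-3+\mu h$, and $q_1$ is not earlier than $q$. Lemma \ref{reg}(a) applies at $q_1\in D_a$ and covers the whole segment. Let $f(\mu)=w(q_\mu)/\sigma$, with $\sigma$ evaluated at $q$. By (\ref{der}) and (\ref{gain}),
\[
|f^{(j)}|\le C_j\Lambda^{-j\eps/2}\ \text{ on }[0,1],\qquad|f|\le C\Lambda^{n/2}e^{-h/2}\ \text{ on }[1/2,1].
\]
Lagrange interpolation at $j$ equally spaced points of $[1/2,1]$ gives
\[
|f(0)|\le C_j\left(\Lambda^{n/2}e^{-h/2}+\Lambda^{-j\eps/2}\right).
\]
Fixing $j$ with $j\eps/2>2J+2$ proves (\ref{extrap}).

Finally, let $p\in D_{a-1}$ with $s_*\le s\le S$. The spatial ball of radius $\Lambda^{-1/2}$ about $p$ lies in $D_{a-3}$. On this ball (\ref{extrap}) holds, and $|u|_6\le C$ by (\ref{der}). Interpolation gives $|u|_3(p)\le C\Lambda^{-J-1}\le(\Lambda+1)^{-J}$. Replacing $a$ by $a-1$ replaces $\Lambda$ by $\Lambda+1$, so $a-1$ is admissible.
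\end{proof}

\section{Proof of Theorem \ref{sharp}}

Both examples have $x_0=0$ and $T=1$. The first comes from a stable manifold construction at the scale $N^{-1/2}$. The second comes from a Wa\.zewski shooting argument, a method used by Angenent and Vel\'azquez \cite{AV97} to construct degenerate neckpinches. In both cases the point is to control the dependence on $N$.

\begin{proof}[Proof of (a)]
Let $k=n$ and $\lambda=N/2$, so that $\Gamma$ is a sphere and $L=\Delta+1$. We use the standard fact that, for smooth $f$ supported in a fixed interval, the norm of $f(-\Delta/\lambda)$ on $L^\infty(\Gamma)$ is bounded by a fixed $C^j$ norm of $f$, uniformly in $\lambda\ge1$ (see \cite[Chapter 4]{So17}).

Let $P_\lambda=\chi(-\Delta/\lambda)$, where $\chi$ is smooth, equals $1$ on $[0,1.3]$, and vanishes on $[1.5,\infty)$. For $s\ge0$ and large $\lambda$ we have, on $L^\infty$,
\[
\|e^{sL}(1-P_\lambda)\|_{\rm op}\le Ce^{-1.1\lambda s},\qquad\|e^{-sL}P_\lambda\|_{\rm op}\le Ce^{1.7\lambda s}.
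\]
For the first bound, use the maximum principle when $\lambda s\le1$, and a dyadic decomposition of the multiplier when $\lambda s\ge1$. Define
\[
GF(s)=\int_0^se^{(s-s')L}(1-P_\lambda)F(s')\,ds'-\int_s^\infty e^{(s-s')L}P_\lambda F(s')\,ds'.
\]
Then $(\partial_s-L)GF=F$. If $|F|\le e^{-2\lambda s}$, then $|GF|\le C\lambda^{-1}e^{-\lambda s}$. Moreover $GF(0)$ is a sum of spherical harmonics with eigenvalue at most $1.5\lambda$, so Bernstein's inequality gives $|\nabla^jGF(0)|\le C_j\lambda^{j/2-1}$.

Measure parabolic H\"older norms on $\Gamma\times[s,s+1/\lambda]$ after multiplying the metric and time by $\lambda$, and put
\[
\|u\|_{\mathcal X}=\sup_{s\ge0}e^{\lambda s}\|u\|_{C^{2,1/2}},\qquad\|F\|_{\mathcal Y}=\sup_{s\ge0}e^{2\lambda s}\|F\|_{C^{0,1/2}}.
\]
The bounds above and the Schauder estimates give $\|GF\|_{\mathcal X}\le C\lambda^{-1}\|F\|_{\mathcal Y}$. By the form of $E$ in (\ref{ueq}), on the ball $\|u\|_{\mathcal X}\le1/\lambda$ we have
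\[
\|E(u)-E(u')\|_{\mathcal Y}\le C\lambda\left(\|u\|_{\mathcal X}+\|u'\|_{\mathcal X}\right)\|u-u'\|_{\mathcal X}.
\]

Choose an eigenfunction $f$ with $-Lf=\mu f$, $\lambda\le\mu\le2\lambda$, and $\min f=-\max|f|=-1$. For a small $\delta=\delta(n)>0$, the contraction principle gives a solution of
\[
u=\delta\lambda^{-1}e^{-\mu s}f+GE(u),\qquad\|u\|_{\mathcal X}\le C\delta/\lambda,\qquad\|GE(u)\|_{\mathcal X}\le C/\lambda^2.
\]
The function $u$ solves (\ref{ueq}), and $u(0)$ is smooth with $C^2$ norm at most $C\delta$. So the surface $|z|^2=2n(1+u(0))$ bounds a strictly convex, uniformly noncollapsed domain, whose flow is described by $u$. Along this flow $|x|^2$ is comparable to $\sigma$, so $t-t_C=\sigma u=O(|x|^{2+2\lambda})$. At a boundary point where $f=-1$ we have $t_C-t=-u(0)\ge\delta/2\lambda$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $\lambda$ large, at distance $g=1/4k$ from $\frac1{2k}\mathbb Z$. Let $\Pi$ be the orthogonal projection onto the eigenfunctions of $-L$ with eigenvalue less than $\lambda$. Put
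\[
\ell(s)^2=\lambda(s+A),\qquad\ell_*=\ell(0),\qquad\delta(s)=e^{-\ell(s)^2},
\]
where $A\ge20$ is a dimensional constant to be chosen. Let $\eta$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We use the center $\xi_0=0$.

Start with the capped cylinder $\{|z|^2/2k+F(|\xi|-30\ell_*)<1\}$, where $F$ is a fixed smooth convex function that vanishes exactly on $(-\infty,0]$. For $f$ in the range of $\Pi$, replace its cylindrical part by the graph
\[
|z|^2=2k(1+u_0),\qquad u_0=\eta(|\xi|/\ell_*)f.
\]
The Gaussian inequality $\||y|f\|^2\le16\|\nabla f\|^2+4m\|f\|^2\le C\lambda\|f\|^2$ shows that $\|f-u_0\|\le\|f\|/2$ if $A$ is large. Hence $f\mapsto q=\Pi u_0$ is an isomorphism of the range of $\Pi$, and we use $q$ as the parameter.

For $\|q\|\le\delta(0)$ we have $\|f\|\le2\delta(0)$ and $\|(1-\Pi)u_0\|\le\delta(0)$. Local elliptic estimates give $|\nabla^jf|\le C_j\ell_*^{C_j}e^{|y|^2/8}\|f\|$ on $|y|\le2\ell_*$. Thus $\|u_0\|_{C^j}\le C_je^{-\ell_*^2/3}$. The resulting domains $\Omega_q$ therefore have uniformly bounded geometry and $H\ge c$. They are $\alpha(n)$-noncollapsed and have diameter at most $C\sqrt\lambda$.

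For suitable dimensional constants $c_0>0$ and $C_j$, consider the following property of a time $s$:
\begin{align}
\text{on }|y|\le12\ell(s)\text{ the flow is a graph, with }|u|\le e^{-c_0\ell(s)^2}\text{ and }|\nabla^ju|\le C_j\text{ for all }j. \label{good}
\end{align}
This holds for $0\le s\le12$. Indeed, the bound on $|u|$ follows from Lemma \ref{fwd} with $\tau_0=0$, $\ell=\ell_*/2$ and centers $|\xi_0|\le29\ell_*$. The graph and the derivative bounds come from the smooth solution for a uniform short time, and afterwards from Lemma \ref{reg}(b).

Let $v=\eta(|y|/5\ell(s))u$. Suppose that (\ref{good}) holds at time $s$ and that $\|v(s)\|\le3\delta(s)$. By interpolation on unit balls, for every $\vartheta>0$,
\begin{align}
|u|+|\nabla u|+|\nabla^2u|\le C_\vartheta\left(e^{(|y|+1)^2/8}\delta(s)\right)^{1-\vartheta}\qquad\text{for }|y|\le4\ell(s). \label{interp}
\end{align}
This has two consequences.

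First, $|u|<e^{-\ell(s)^2/4}$ on $|y|\le\ell(s)$. If $s\ge1$, Lemma \ref{fwd} then gives
\begin{align}
|t-t_C|\le\sigma e^{-c\ell(s)^2}\qquad\text{on }\{|\xi|\le\sqrt\sigma\,\ell(s)/8,\ |z|^2\le k\sigma\}. \label{final}
\end{align}
By Lemma \ref{reg}(b), property (\ref{good}) holds at time $s+11$, provided $c_0\le c/3$.

Second, $\|(\partial_s-L)v\|\le\delta(s)/\lambda$. Indeed, the region $|y|\ge4\ell(s)$, which contains all the cutoff terms, contributes at most $C\ell(s)^Ce^{-2\ell(s)^2}$. On the remaining region $|E|\le C(|u|+|\nabla u|+|\nabla^2u|)^2$. One factor is at most $Ce^{-c_0\ell(s)^2/2}$, by (\ref{good}) and interpolation. For the other we use (\ref{interp}) with $\vartheta=c_0/4$.

Consequently the ratios $Z_+=\|\Pi v\|/\delta(s)$ and $Z_-=\|(1-\Pi)v\|/\delta(s)$ satisfy
\[
Z_+'\ge gZ_+-1/\lambda,\qquad Z_-'\le-gZ_-+1/\lambda.
\]
Both start at most $1$. Let $s(q)\in[0,\infty]$ be the first time at which $Z_+=1$. By continuity and the two consequences above, $Z_-\le1$ and $\|v\|\le2\delta$ up to time $s(q)$, and (\ref{good}) holds up to time $s(q)+11$. If $s(q)$ is finite, then $Z_+'>0$ at that time.

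The arrival time depends continuously on $q$ in the uniform norm, by the comparison principle. By (\ref{good}), $v$ therefore depends continuously on $q$ on these time intervals. If $s(q)$ were finite for every $q$, it would be continuous, since $Z_+$ crosses $1$ transversally. The map
\[
q\mapsto e^{\lambda s(q)}\,\Pi v(s(q))
\]
would then retract the finite-dimensional ball $\{\|q\|\le\delta(0)\}$ onto its boundary, which is impossible.

So $s(q)=\infty$ for some $q$. For this domain (\ref{final}) holds for all $s\ge1$, and gives $|t-t_C|\le\sigma^{1+c\lambda}$ on $B_{\sqrt\sigma}(0)$. Thus $t-t_C=O(|x|^{2+2c\lambda})$. Choosing $\lambda$ between $N/c$ and $N/c+1$ gives (\ref{order}), with $(\diam\Omega_q)^2\le CN$.
\end{proof}

\end{document}
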